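# A short proof of the folding theorem for cluster algebras of positive braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung and Oh proved that an admissible folding of Dynkin diagrams induces a surjection from the cluster algebra of a lifted positive braid onto that of the original braid. We give a short proof of this theorem in full generality, using no outside result except the Laurent phenomenon. We define the box variables by the T-system, show by long division that the cluster algebra is a polynomial ring, and observe that the T-system folds. The proof works over $\mathbb Z$ and needs neither a group action nor a simply-laced diagram.

## 1. Introduction

A word $\mathbf i$ in the vertices of a symmetrizable Dynkin diagram defines a cluster algebra, with a seed for each maximal commuting family of $\mathbf i$-boxes [KKOP, KK]. Frozen variables are not inverted. If the diagram is the quotient of a simply-laced diagram by an admissible group action, then the word and the family can be lifted.

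The Main Theorem of Jung and Oh [JO] says that identifying the lifted variables over each box maps the lifted cluster algebra onto the original one. Earlier folding results, due to Dupont, Demonet, Felikson–Shapiro–Tumarkin and Huang–Li, need extra hypotheses; see [JO, §6].

**The known proof.** To our knowledge, the only proof so far is the one completed in [JO, §9]. It has four ingredients.

1. Box moves mutate the exchange matrices. This is quoted from [KK].
2. The exchange matrices of all box seeds fold entry by entry and satisfy a sign condition [JO, §§3, 5].
3. Each box move lifts to an explicit sequence of box moves, along which the exchange relations are tracked [JO, §§5, 6]. Braid moves are treated in [JO, §4], but they can be bypassed for a fixed word.
4. The cluster algebra is a polynomial ring in the singleton box variables. This is deduced from Qin's T-system and standard basis theorem [Q, Proposition 8.6 and Theorem 8.10].

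There are other routes to ingredient 4. For reduced words in symmetric type it is due to Geiss, Leclerc and Schröer [GLS1]. In general it follows from the Goodearl–Yakimov theory of Poisson CGL extensions [GY], combined with [LM] and [LLM]. One can also use the criterion [GLS2, Theorem 1.4]. That criterion rests on the irreducibility of cluster variables, and one must first prove that two clusters consist of polynomials.

**What is new.** Our contribution is the proof.

- Ingredient 4 is proved by long division in the last variable (§4). The argument uses no bases, Poisson structures, Lie theory or factoriality. It does not assume that the box variables are polynomials.
- Ingredients 2 and 3 are replaced by one substitution into a recursion (§5). We never fold an exchange matrix or lift a mutation.
- Ingredient 1 is reproved directly from the definitions (§3), so no part of the work is left to a citation.

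As a by-product, the theorem holds over $\mathbb Z$ under the single hypothesis (3) below. We do not treat the other results of [JO], on braid moves, canonical bases and twists.

**Borrowed ideas.** Proving surjectivity on polynomial generators is the strategy of [JO]. The T-system appears in [GLS1, Theorem 13.1] and [Q]. Intersecting two Laurent rings is an idea from [GLS2], and leading terms in the last variable are used throughout [GY]. The matrix formula in Lemma 2 is known from [LM] and [LLM, Theorem B], together with [CQW]. We give a direct proof of it.

## 2. Definitions and statement

### Seeds

A seed $\Sigma$ consists of a cluster $(x_u)$ of algebraically independent variables, each mutable or frozen, and an integer matrix $(B_{uv})$. The columns are indexed by the mutable $v$, and the mutable part is skew-symmetrizable.

Put $[n]_+=\max(n,0)$. Mutation at a mutable index $w$ replaces $x_w$ by the element $x'_w$ with
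$$x_wx'_w=\prod_u x_u^{[B_{uw}]_+}+\prod_u x_u^{[-B_{uw}]_+}.$$
It negates row $w$ and column $w$ of the matrix, and replaces every other entry by
$$B_{uv}+[B_{uw}]_+B_{wv}+B_{uw}[-B_{wv}]_+ . \tag{1}$$

The cluster algebra $\mathcal A(\Sigma)$ is the ring generated by the clusters of all seeds mutation-equivalent to $\Sigma$. Let $L(\Sigma)=\mathbb Z[x_u^{\pm1}]$, and let $L^+(\Sigma)$ be the subring in which only the mutable variables are inverted.

We use the following result, which is needed even to state the theorem.

**Laurent phenomenon** [FZ1, Theorem 3.1]. *For every seed $\Sigma$, we have $\mathcal A(\Sigma)\subseteq L(\Sigma)$.*

### Boxes

Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix with $d_ic_{ij}=d_jc_{ji}$ for some positive integers $d_i$. Fix any word $\mathbf i=(i_1,\dots,i_l)$ in $I$. Position $k$ has *color* $i_k$. The next and previous positions of that color are $k_+$ and $k_-$, taken to be $+\infty$ and $-\infty$ if they do not exist.

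A *box* is an interval $[a,b]\subseteq[1,l]$ with $a\le b$ and $i_a=i_b$. Its color is $i_a$. We put $[a,b]=\emptyset$ if $a>b$. For an interval $E$, let $E|j$ be the largest box of color $j$ in $E$, or $\emptyset$ if there is none.

A total ordering $\prec$ of $[1,l]$ is *admissible* if each initial segment
$$E(p)=\{q: q\preceq p\}$$
is an interval. The words "earlier" and "later" refer to $\prec$. The *family* $\mathcal F$ of the ordering consists of the $l$ boxes $E(p)|i_p$, and $p$ is the *effective end* of $E(p)|i_p$.

Admissible orderings are the admissible chains of [KKOP, KK, JO], recorded by their effective ends. Their families are the maximal commuting families considered in [JO].

The boxes of one color in $\mathcal F$ are nested, and each has one more position of that color than the previous one. The largest box of each color is *frozen*, and the others are *mutable*. Every nonempty $E(p)|j$ belongs to $\mathcal F$.

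### Box seeds

The seed $\Sigma^{\mathcal F}$ has cluster $(x_u)_{u\in\mathcal F}$ and the exchange matrix of [KK], with the sign convention of [JO, §3.3]. To describe it, let $u=[a,b]$ and $v=[a',b']$ in $\mathcal F$ have colors $i,j$ and effective ends $p,q$. The negative entries are as follows.

- If $v=[a,b_-]$ or $v=[a_-,b]$, then $B_{uv}=-1$.
- If $c_{ij}<0$, condition (E) holds, and (R) or (L) holds, then $B_{uv}=c_{ij}$.

The three conditions are
$$\begin{aligned}
&\text{(E)}&& p=a<a'\quad\text{or}\quad q=b'>b;\\
&\text{(R)}&& [a,b_+]\in\mathcal F,\qquad a'_-<a,\qquad b'<b_+<b'_+;\\
&\text{(L)}&& [a'_-,b']\in\mathcal F,\qquad b'<b_+,\qquad a_-<a'_-<a.
\end{aligned}$$
Their four combinations are the cases (ii-a)–(ii-d) of [JO]. The positive entries are determined by $d_iB_{uv}=-d_jB_{vu}$, and all other entries vanish. The seed uses only the mutable columns.

### Foldings

Let $\widehat C=(\widehat c_{\alpha\beta})_{\alpha,\beta\in\widehat I}$ be another symmetrizable generalized Cartan matrix. A *folding* is a surjection
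$$\rho:\widehat I\to I \tag{2}$$
such that
$$\sum_{\beta\in\rho^{-1}(j)}\widehat c_{\beta\alpha}=c_{j,\rho(\alpha)}\qquad(\alpha\in\widehat I,\ j\in I). \tag{3}$$
Taking $j=\rho(\alpha)$ shows that $\widehat c_{\beta\alpha}=0$ for distinct $\alpha,\beta$ in one fiber. For an admissible group action, $\rho$ is the orbit map and (3) is the definition of the quotient Cartan matrix in [JO].

The lifted word $\widehat{\mathbf i}$ replaces each letter $i_k$ by a block listing $\rho^{-1}(i_k)$. Write $(k,\alpha)$ for the position of $\alpha$ in the $k$th block. For a box $u=[a,b]$ and $\alpha\in\rho^{-1}(i_a)$, put
$$u^\alpha=[(a,\alpha),(b,\alpha)],\qquad \emptyset^\alpha=\emptyset.$$

The canonical lift of an admissible ordering replaces each position by its block, listed so that initial segments remain intervals. A block contains each of its colors once, so the lifted family is
$$\widehat{\mathcal F}=\{u^\alpha: u\in\mathcal F,\ \rho(\alpha)\text{ is the color of }u\}.$$

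**Theorem.** *Take any folding, any word, and the family $\mathcal F$ of any admissible ordering. The homomorphism*
$$\phi^{\mathcal F}:L(\Sigma^{\widehat{\mathcal F}})\to L(\Sigma^{\mathcal F}),\qquad \widehat x_{u^\alpha}\mapsto x_u,$$
*restricts to a surjection $\mathcal A(\Sigma^{\widehat{\mathcal F}})\to\mathcal A(\Sigma^{\mathcal F})$. More precisely, these algebras are polynomial rings in cluster variables $\widehat z_{k,\alpha}$ and $z_k$, and the restriction is $\widehat z_{k,\alpha}\mapsto z_k$.*

Suppose $\mathbf i$ represents a positive braid $\mathtt b$. The algebras $\mathcal A(\widehat{\mathtt b})$ and $\mathcal A(\mathtt b)$ of [JO] are by definition the $\mathbb C$-spans of these two rings in the complex Laurent rings. Extending scalars therefore gives the Main Theorem of [JO].

## 3. Realizing the box seeds

Let $z_1,\dots,z_l$ be indeterminates, and put $K_m=\mathbb Q(z_1,\dots,z_m)$. We define an element $x_u\in K_l$ for every box $u$, without reference to a family. Set $x_\emptyset=1$ and $x_{[a,a]}=z_a$. For a box $u=[a,b]$ of color $i$ with $a<b$, define $x_u$ recursively by the *T-system*
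$$x_{[a,b]}\,x_{[a_+,b_-]}=x_{[a_+,b]}\,x_{[a,b_-]}-\prod_{j\ne i}x_{u|j}^{-c_{ji}}. \tag{T}$$

**Lemma 1.** *The recursion defines nonzero elements $x_{[a,b]}\in K_b$, and*
$$x_{[a,b]}\in x_{[a,b_-]}\,z_b+K_{b-1}. \tag{4}$$

*Proof.* Use induction on $b-a$. The case $a=b$ is clear. If $a<b$, then $x_{[a_+,b]}\in x_{[a_+,b_-]}z_b+K_{b-1}$, and the other variables on the right of (T) lie in $K_{b-1}$. Dividing by the nonzero element $x_{[a_+,b_-]}\in K_{b-1}$ gives (4). In particular $x_{[a,b]}\ne0$. ∎

We will show that these elements realize all the seeds $\Sigma^{\mathcal F}$ at once. First we put the exchange matrix in a convenient form. Let $e_1,\dots,e_l$ be the standard basis of $\mathbb Z^l$, put $e_\infty=0$, and define an $l\times l$ matrix by
$$Q_{rs}=\begin{cases}c_{i_ri_s},&r<s,\\ 1,&r=s,\\ 0,&r>s.\end{cases}$$

Fix an admissible ordering. Let $p^*$ be the earliest position of color $i_p$ that is later than $p$, or $\infty$ if there is none. We regard $\infty$ as later than every position. If $u=[a,b]\in\mathcal F$ has effective end $p$, then $p^*\in\{a_-,b_+\}$, and $u$ is frozen exactly when $p^*=\infty$. Put
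$$\delta_u=e_p-e_{p^*}.$$

**Lemma 2.** *For $u,v\in\mathcal F$ with $v$ mutable, $B_{uv}=\delta_u^{\mathsf T}Q\,\delta_v$.*

*Proof.* Use the notation of the definition of $B$. For $u,v$ not both frozen, put
$$\epsilon=\tfrac12\bigl(\operatorname{sgn}(q-p)-\operatorname{sgn}(q-p^*)-\operatorname{sgn}(q^*-p)+\operatorname{sgn}(q^*-p^*)\bigr).$$
Since $Q_{rs}=\frac12c_{i_ri_s}(1+\operatorname{sgn}(s-r))$, we have $\delta_u^{\mathsf T}Q\delta_v=c_{ij}\epsilon$ for mutable $v$. Exchanging $u$ and $v$ negates $\epsilon$. So it suffices to show that $(c_{ij}\epsilon)$ and $(B_{uv})$ have the same negative entries.

A position that is later than two others lies on the same side of both. We use this to cancel terms of $\epsilon$.

*Case $i=j$.* If $u=v$, then $\epsilon=0$. If $p\prec q$, then the two terms containing $q^*$ cancel. The other two also cancel unless $q=p^*$, in which case $2\epsilon=\operatorname{sgn}(q-p)$. By antisymmetry, $2\epsilon$ is negative exactly when $q=p^*<p$ or $p=q^*>q$, and it then equals $-1$. These are the cases $v=[a_-,b]$ and $v=[a,b_-]$.

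*Case $i\ne j$.* Condition (E) is equivalent to $p<q$, because the later of $p,q$ is an endpoint of an initial segment containing both boxes.

Suppose that $p<q$ and (R) holds. Then $p^*=b_+$, so $p<q<p^*$. Also $q^*\in\{a'_-,b'_+\}$ lies outside $[p,p^*]$. Thus $\epsilon=1$. Similarly, if $p<q$ and (L) holds, then $q^*=a'_-<p<q$ and $p^*\notin[q^*,q]$, so again $\epsilon=1$.

Conversely, suppose that $\epsilon>0$.

- If $p^*\prec q^*$, the terms containing $q^*$ cancel, so $p<q<p^*$. Hence $p^*=b_+$ and $[a,b_+]\in\mathcal F$. The interval $E(p^*)$ has right endpoint $b_+$ and contains $a$ and $q$, but not $q^*$. Therefore $E(p^*)|j=v$, which gives the inequalities in (R).
- If $q^*\prec p^*$, the terms containing $p^*$ cancel, so $q^*<p<q$. Hence $q^*=a'_-$ and $[a'_-,b']\in\mathcal F$. The interval $E(q^*)$ has left endpoint $a'_-$ and contains $b'$ and $p$, but not $p^*$. Therefore $E(q^*)|i=u$, which gives the inequalities in (L). ∎

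**Proposition 3.** *With the variables defined by* (T), *the pairs $\Sigma^{\mathcal F}=((x_u)_{u\in\mathcal F},B)$ are mutation-equivalent seeds in $K_l$.*

*Proof.* For the ordering $1,2,\dots,l$, formula (4) shows inductively that the first $m$ variables generate $K_m$. The $l$ variables are therefore algebraically independent, and we have a seed.

In any other admissible ordering, take the first consecutive pair $b,a$ with $b>a$. The positions up to $b$ are listed in increasing order, so $E(a)=[a,b]$. Swapping $b$ and $a$ gives an admissible ordering with fewer inversions. Since mutation is an involution, it suffices to show that the swap either changes nothing or is a mutation.

If $i_a\ne i_b$, the boxes and their effective ends do not change.

Suppose $i_a=i_b=i$. The swap replaces $w=[a_+,b]$ by $w'=[a,b_-]$ and keeps the other boxes. For a box $u$, let $\chi_u$ be the sum of the $e_k$ over the positions $k\in u$ that have the color of $u$, and put $\chi_\emptyset=0$. By the nesting of boxes of one color, $(\chi_u)_{u\in\mathcal F}$ and $(\delta_u)_{u\in\mathcal F}$ are dual bases. So by Lemma 2, column $w$ of $B$ lists the coordinates of $Q\delta_w$ in the basis $(\chi_u)$. Since $\delta_w=e_b-e_a$,
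$$Q\delta_w=e_a+e_b+\sum_{a<k<b}c_{i_ki}\,e_k=\chi_{[a,b]}+\chi_{[a_+,b_-]}+\sum_{j\ne i}c_{ji}\,\chi_{[a,b]|j}. \tag{5}$$
The nonempty boxes on the right belong to $\mathcal F$, because $[a,b]$ and $[a+1,b-1]$ are initial segments. Hence the exchange relation at $w$ is (T), and the new variable is $x_{w'}$.

It remains to compare the matrices. The swap gives $\delta'_{w'}=-\delta_w$. It adds $\delta_w$ to $\delta_{[a,b]}$, and also to $\delta_{[a_+,b_-]}$ if that box is nonempty. The other vectors are unchanged. By (5), this says
$$\delta'_u=\delta_u+[B_{uw}]_+\delta_w\qquad(u\ne w).$$
Apply Lemma 2 to the new ordering, using $B_{ww}=0$. Row $w$ and column $w$ change sign, and the other entries become
$$B_{uv}+[B_{uw}]_+B_{wv}+B_{uw}[B_{vw}]_+ .$$
By (5), $B_{vw}>0$ only if $v$ has the same color as $w$. Thus $[B_{vw}]_+=[-B_{wv}]_+$, and the last expression is (1). ∎

A cluster algebra is determined by its initial exchange matrix, up to renaming the initial variables. We may therefore use these realizations from now on. They all have the same cluster algebra $\mathcal A\subseteq K_l$.

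## 4. The cluster algebra is a polynomial ring

We need a standard fact about frozen variables; compare [FZ2, Proposition 11.2].

**Lemma 4.** *If $\Sigma$ and $\Sigma'$ are mutation-equivalent, then $L(\Sigma)\cap L^+(\Sigma')\subseteq L^+(\Sigma)$. In particular, $\mathcal A(\Sigma)\subseteq L^+(\Sigma)$.*

*Proof.* Let $y$ be a frozen variable. For a rational function of the cluster of $\Sigma$, let $\nu$ denote its order of vanishing at $y=0$. Cluster variables are subtraction-free expressions in this cluster, and $\nu(f+g)=\min(\nu(f),\nu(g))$ for such expressions.

The variable $y$ occurs in at most one of the two monomials of an exchange relation. By induction on mutations, every cluster variable other than $y$ has order $0$. Thus $\nu\ge0$ on $L^+(\Sigma')$, which proves the first claim. The second follows from the Laurent phenomenon, since each cluster variable lies in some $L^+(\Sigma')$. ∎

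**Proposition 5.** $\mathcal A=\mathbb Z[z_1,\dots,z_l]$.

*Proof.* Let $R$ and $S$ be the seeds of the orderings $1,\dots,l$ and $l,\dots,1$. Their variables are
$$r_k=x_{[1,k]|i_k},\qquad s_k=x_{[k,l]|i_k}\qquad(1\le k\le l).$$
Put $U=L(R)\cap L^+(S)$. An admissible ordering can start at any position, so each $z_k$ is a cluster variable. With Lemma 4 this gives
$$\mathbb Z[z_1,\dots,z_l]\subseteq\mathcal A\subseteq U. \tag{6}$$
We prove $U=\mathbb Z[z_1,\dots,z_l]$ by induction on $l$. The case $l=0$ is trivial.

Let $R',S',U'$ be the corresponding objects for the word $(i_1,\dots,i_{l-1})$. Deleting the last letter does not change the variables of the remaining boxes. So $R'$ has variables $r_1,\dots,r_{l-1}$, and $S'$ has variables $s'_k=x_{[k,l-1]|i_k}$. For $k<l$, each of $s_k$ and $s'_k$ is frozen exactly when $k$ is the first position of its color.

Let $0\ne f\in U$. We compute its leading coefficient in $z_l$ in two ways.

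*Using $R$.* The variable $r_l$ is frozen, so by Lemma 4, $f$ is a polynomial in $r_l$ with coefficients in $L(R')$. By (4), $r_l\in hz_l+K_{l-1}$, where $h$ is $1$ or one of $r_1,\dots,r_{l-1}$. Hence $f\in K_{l-1}[z_l]$, and its leading term $g\,z_l^n$ satisfies
$$g\in L(R').$$

*Using $S$.* Expand rational functions in descending powers of $z_l$. We have $s_l=z_l$. For $k<l$, formula (4) shows that $s_k$ has leading term $s'_kz_l$ if $i_k=i_l$. Otherwise $s_k=s'_k$. So the Laurent monomial $s_1^{m_1}\cdots s_l^{m_l}$ has leading term
$$(s'_1)^{m_1}\cdots(s'_{l-1})^{m_{l-1}}\;z_l^{\sum_{k:\,i_k=i_l}m_k}.$$
Distinct exponent vectors $m$ give distinct monomials in the algebraically independent elements $s'_1,\dots,s'_{l-1},z_l$. These leading terms therefore cannot cancel.

It follows that $g$ is an integer combination of monomials $(s'_1)^{m_1}\cdots(s'_{l-1})^{m_{l-1}}$ for which $s_1^{m_1}\cdots s_l^{m_l}$ occurs in $f$. Their frozen exponents are nonnegative, so
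$$g\in L^+(S').$$

Thus $g\in U'=\mathbb Z[z_1,\dots,z_{l-1}]$. By (6), the difference $f-g\,z_l^n$ lies in $U$. It is zero or a polynomial of smaller degree in $z_l$. Repeating this step shows that $f\in\mathbb Z[z_1,\dots,z_l]$. ∎

In particular, every $x_u$ is a polynomial. Indeed, $u$ is an initial segment of some admissible ordering, so $x_u$ is a cluster variable.

## 5. Proof of the Theorem

Apply Propositions 3 and 5 to $\mathbf i$ and to $\widehat{\mathbf i}$. The two cluster algebras are $\mathcal A=\mathbb Z[z_k]$ and $\widehat{\mathcal A}=\mathbb Z[\widehat z_{k,\alpha}]$, and they contain all box variables. Define a surjective homomorphism
$$\pi:\widehat{\mathcal A}\to\mathcal A,\qquad \widehat z_{k,\alpha}\mapsto z_k .$$

We claim that, for every box $u=[a,b]$ of color $i$ and every $\alpha\in\rho^{-1}(i)$,
$$\pi(\widehat x_{u^\alpha})=x_u. \tag{7}$$
Use induction on $b-a$. The case $a=b$ is the definition of $\pi$.

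Let $a<b$. In the relation (T) for $u^\alpha$, the other colors in the fiber of $\alpha$ have exponent $0$. If $\rho(\beta)=j\ne i$, then $u^\alpha|\beta=(u|j)^\beta$. The relation therefore reads
$$\widehat x_{u^\alpha}\,\widehat x_{[a_+,b_-]^\alpha}=\widehat x_{[a_+,b]^\alpha}\,\widehat x_{[a,b_-]^\alpha}-\prod_{j\ne i}\ \prod_{\beta\in\rho^{-1}(j)}\bigl(\widehat x_{(u|j)^\beta}\bigr)^{-\widehat c_{\beta\alpha}}.$$
Apply $\pi$. The induction hypothesis and (3) give
$$\pi(\widehat x_{u^\alpha})\,x_{[a_+,b_-]}=x_{[a_+,b]}\,x_{[a,b_-]}-\prod_{j\ne i}x_{u|j}^{-c_{ji}}=x_u\,x_{[a_+,b_-]}.$$
Cancelling the nonzero factor proves (7).

Now take any family $\mathcal F$. By (7), the maps $\pi$ and $\phi^{\mathcal F}$ agree on the cluster of $\Sigma^{\widehat{\mathcal F}}$. For $f\in\widehat{\mathcal A}$, the Laurent phenomenon gives $Mf=P$, where $M$ is a monomial and $P$ is a polynomial in that cluster. Then
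$$\phi^{\mathcal F}(M)\,\phi^{\mathcal F}(f)=\phi^{\mathcal F}(P)=\pi(P)=\pi(M)\,\pi(f).$$
Since $\phi^{\mathcal F}(M)=\pi(M)\ne0$, we get $\phi^{\mathcal F}(f)=\pi(f)$. So $\phi^{\mathcal F}$ restricts to the surjection $\pi$. ∎

The proof also shows that this surjection is independent of $\mathcal F$, and that its kernel is generated by the differences $\widehat z_{k,\alpha}-\widehat z_{k,\beta}$.
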